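# An $O(N^{7/9})$ error bound for the local density and transverse spin-gradient approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the grand-canonical Levy–Lieb energy at a density varying on the scale $N^{1/3}$. The best known error bound for the local density, local spin density and transverse spin-gradient approximations is $O(N^{5/6})$. We prove the bound $O(N^{7/9})$ for profiles with two derivatives, allowing full polarization and vanishing density. Under the first-order hypotheses that gave $O(N^{5/6})$, we obtain $o(N^{5/6})$. Both results hold for general matrix-valued gauge fields.

## 1. Introduction

### 1.1 Setting

A *state* $\Gamma$ is a density operator on the fermionic Fock space over $L^2(\mathbb R^3;\mathbb C^2)$ that commutes with the particle number and has finite mean particle number. Write $\gamma=\sum_k|\psi_k\rangle\langle\psi_k|$ for its one-particle density matrix, $\boldsymbol\rho=\sum_k\psi_k\psi_k^*$ for its matrix density, $\rho=\operatorname{tr}\boldsymbol\rho$, and $\rho^{(2)}$ for its pair density. Where $\rho>0$, put
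$$M=\boldsymbol\rho/\rho,\qquad t=\text{the smaller eigenvalue of }M,\qquad u=t^{1/3}.$$

A *field* $A=(A_1,A_2,A_3)$ is a triple of continuous functions with values in the Hermitian $2\times2$ matrices. Matrix norms are Hilbert–Schmidt norms, $\langle A\rangle=(1+|A|^2)^{1/2}$, and $n=\rho\langle A\rangle^2$. Define
$$\tau_A=\sum_k|(-i\nabla+A)\psi_k|^2,\qquad \mathcal T_A=\int\tau_A,\qquad I=\frac12\iint\frac{\rho^{(2)}(x,y)-\rho(x)\rho(y)}{|x-y|},$$
$$\mathcal E_A=\mathcal T_A+I,\qquad E_A(\boldsymbol\rho)=\inf\{\mathcal E_A(\Gamma):\Gamma\text{ has density }\boldsymbol\rho\}.$$
Thus $E_0$ is the grand-canonical Levy–Lieb functional minus the Hartree term.

Fix a radial probability density $\eta\in C_c^\infty(B(0,1))$ and let $F_R=1_{B(0,R)}*\eta$. For constant $\boldsymbol\rho_0$ and $A_0$ put
$$e(\boldsymbol\rho_0,A_0)=\lim_{R\to\infty}\frac{E_{A_0}(F_R\boldsymbol\rho_0)}{|B(0,R)|}.\tag{1.1}$$
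The limit exists by Lemma 9. For profiles with $\int\rho=1$, let $\boldsymbol\rho_N(x)=\boldsymbol\rho(N^{-1/3}x)$, $A_N(x)=A(N^{-1/3}x)$ and
$$\operatorname{Err}(N)=\Big|E_{A_N}(\boldsymbol\rho_N)-N\int e(\boldsymbol\rho,A)\Big|.$$

This setting contains three approximations.

- For $A=0$ and $M=\frac12$ it is the local density approximation (LDA) of [10]. Here $e$ is also the jellium energy [3].
- For $A=0$ and general $M$ it is the noncollinear local spin density approximation (LSDA).
- For $A=-\frac12\nabla\varphi\operatorname{diag}(1,-1)$ it is the transverse spin-gradient approximation (TSGA) of [2]. Indeed, with $U_\varphi=\operatorname{diag}(e^{-i\varphi/2},e^{i\varphi/2})$ we have $E_A(\boldsymbol\rho)=E_0(U_\varphi\boldsymbol\rho U_\varphi^*)$, and (1.1) is the spin-spiral gas energy $e_{\rm SSW}$ of [2, Theorem 3.1].

### 1.2 Previous results

Lewin, Lieb and Seiringer [10] proved $\operatorname{Err}(N)=O(N^{11/12})$ for the LDA. Csirik [2, Theorem 3.3] proved $\operatorname{Err}(N)=O(N^{5/6})$ for all three approximations, provided that for some $p>3$
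$$\boldsymbol\rho^{1/p}\in W^{1,p},\qquad A\in W^{1,p}_{\rm loc},\qquad\int\big(\rho|A|^2+\rho|\nabla A|^p+|A|^2|\nabla\boldsymbol\rho^{1/p}|^p\big)<\infty.\tag{1.2}$$
That theorem also has variants for other powers of $\boldsymbol\rho$, with the same or a worse rate.

To my knowledge $5/6$ is the best known exponent, even for the LDA with smooth profiles. The conjectured exponent for the LDA is $1/3$ [10]. The recent gradient expansion [11] concerns the non-interacting kinetic energy functional.

### 1.3 New results

**Theorem 1.** *Let $\int\rho=1$.*

*(a) Let $A\in W^{2,\infty}(\mathbb R^3)$ and $\boldsymbol\rho^{1/p}\in W^{2,p}(\mathbb R^3)$. Assume either that $p=3$, or that $p=2$ and $t$ takes no value in $(0,t_0)$ for some $t_0>0$. Then*
$$\operatorname{Err}(N)=O(N^{7/9}).$$

*(b) Under (1.2), $\operatorname{Err}(N)=o(N^{5/6})$.*

In particular, the LDA error is $O(N^{7/9})$ whenever $\sqrt\rho\in H^2$. The TSGA error is $O(N^{7/9})$ whenever $\boldsymbol\rho^{1/3}\in W^{2,3}$ and $\nabla\varphi\in W^{2,\infty}$, with no restriction on the polarization. The components of $A$ need not commute. Non-asymptotic bounds are given in (2.1) and (2.2).

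The proofs remain valid if the interaction is deleted. Subtracting, the same rates hold for the exchange-correlation energy. I do not claim that $7/9$ is optimal, and the conjectured exponent $1/3$ remains open.

### 1.4 Method

Localization at scale $\ell$ costs $1/\ell$ per particle. In [2], freezing the profile costs a further $\ell N^{-1/3}$. We reduce this second cost to $(\ell N^{-1/3})^2$.

We cut balls out of an optimal state and deform each ball by a Möbius map. The map absorbs the gradient of the density, and it multiplies the Coulomb kernel by one-body factors. The first-order change of energy then cancels on averaging over the centers of the balls. Finally, we paste the deformed pieces into another optimal state, one ball at a time. Doing this in both directions gives both bounds. No differentiability of $e$ is needed.

Several ideas come from earlier work:

- Lemma 5 is a version for balls of the Graf–Schenker inequality [6]; compare [4, 7].
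- Lemma 6 was suggested by the random islands of [2, Appendix C].
- Estimating the effect of a transport through the electric field is an idea of Leblé and Serfaty [8].
- Local spin rotations and the cube-root regularity of $e$ come from [2].
- The trial state in Lemma 3 is from [10].

## 2. A local estimate, and the proof of Theorem 1

Fix a scale $\ell>0$ and let $\Omega_z=\overline{B(z,10\ell)}$. A scalar or matrix function $f$ is *$\varepsilon$-affine at $z$* if there is a linear map $L$, called a slope, with
$$|f(x)-f(z)-L(x-z)|\le\varepsilon\ \text{ on }\Omega_z,\qquad \ell^2|L|^2\le\varepsilon.$$
For $\varepsilon\le1$, Taylor's formula shows that a $C^2$ function of $\varepsilon$-affine functions is $O(\varepsilon)$-affine.

A number $\varepsilon\in(0,1]$ is *valid at $z$* if $\varepsilon=1$, or if both of the following hold:

1. $\rho>0$ on $\Omega_z$, and $\log\rho$, $M$ and $A/\langle A(z)\rangle$ are $\varepsilon$-affine at $z$.
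2. If $t(z)\le1/4$, then $u$ is $\varepsilon$-affine at $z$ with a slope satisfying $\ell^2|L|^2\le\varepsilon(u(z)+\varepsilon)$.

Increasing $\varepsilon$ preserves validity. A Borel function $\varepsilon:\mathbb R^3\to[1/\ell,1]$ is *$\Lambda$-slow* if $\varepsilon(x)\le\Lambda\varepsilon(z)$ whenever $x\in\Omega_z$.

**Theorem 2.** *Let $\ell\ge100$ and $\Lambda\ge2$. Let $\boldsymbol\rho$ be continuous, with $\rho\le\rho_*$, $n\in L^1$ and $\sqrt{\boldsymbol\rho}\in H^1$. Let $\varepsilon$ be $\Lambda$-slow, with $\varepsilon(z)$ valid at $z$ for every $z$. Then*
$$\Big|E_A(\boldsymbol\rho)-\int e(\boldsymbol\rho,A)\Big|\le C(\Lambda,\rho_*)\int\big(\varepsilon n+\ell|\nabla\sqrt{\boldsymbol\rho}|^2\big).\tag{2.1}$$

To deduce Theorem 1, put $S=\boldsymbol\rho^{1/p}$ and $s=\rho^{1/p}$. In both parts these functions are bounded and continuous, and $|\nabla\sqrt{\boldsymbol\rho}|^2\le Cs^{p-2}|\nabla S|^2\in L^1$.

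### Proof of Theorem 1(a)

We show that for any mass $N=\int\rho>0$ and any $\ell\ge100$,
$$\Big|E_A(\boldsymbol\rho)-\int e(\boldsymbol\rho,A)\Big|\le C\Big(\frac N\ell+\ell^2N^{1-1/p}\|D^2S\|_p+\ell^2N\|D^2A\|_\infty\Big).\tag{2.2}$$
Here $C$ depends only on $\sup\rho$, $\sup|A|$ and $t_0$. For the rescaled profiles the right side is $O(N/\ell+\ell^2N^{1/3})$, so $\ell=N^{2/9}$ proves (a).

Let
$$\mathfrak m(z)=\sup_{R\ge\ell}\Big(R^{-3}\int_{B(z,R)}|D^2S|^{7/4}\Big)^{4/7}>0.$$
The maximal inequality gives $\|\mathfrak m\|_p\le C\|D^2S\|_p$. Also $\mathfrak m\le C\mathfrak m(z)$ on $\Omega_z$.

Let $L$ be the mean of $\nabla S$ on $B(z,\ell)$. By Poincaré's inequality on dyadic balls, the mean on $B(z,R)$ differs from $L$ by at most $CR\,\mathfrak m(z)$ for $R\ge\ell$. Since $7/4>3/2$, Sobolev's inequality gives
$$|S(x)-S(z)-L(x-z)|\le CR^2\mathfrak m(z)\qquad(|x-z|\le R,\ R\ge\ell).$$
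Let $v\in\mathbb C^2$ be a unit vector. As $S\ge0$, we get $R|\langle v,Lv\rangle|\le\langle v,S(z)v\rangle+CR^2\mathfrak m(z)$. Choosing $R^2=\ell^2+\langle v,S(z)v\rangle/\mathfrak m(z)$ yields
$$|\langle v,Lv\rangle|^2\le C\mathfrak m(z)\big(\langle v,S(z)v\rangle+\ell^2\mathfrak m(z)\big).\tag{2.3}$$

Put $\xi=\ell^2\mathfrak m/s\in(0,\infty]$, and suppose that $\xi(z)$ is below a small constant. Then $S/s(z)$ is $C\xi(z)$-affine at $z$, and $s\ge s(z)/2$ on $\Omega_z$. Hence $\log\rho$ and $M$ are $C\xi(z)$-affine at $z$.

Suppose also that $t(z)\le1/4$.

- If $p=3$, then $u=\lambda_{\min}(S)/(\operatorname{tr}S^3)^{1/3}$ is a smooth function of $S/s(z)$, because the eigenvalues are separated. It has the slope $\big(\langle v,Lv\rangle+O(u(z)|L|)\big)/s(z)$, where $v$ is the lower eigenvector of $S(z)$. So (2.3) gives condition 2 with $C\xi(z)$.
- If $p=2$, then on $\Omega_z$ either $u\equiv0$, or $t\ge t_0$ and $u$ is a smooth function of $M$ that is bounded below. Condition 2 follows again.

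Recall that $\|\nabla A\|_\infty^2\le C\|A\|_\infty\|D^2A\|_\infty$. For large $C_1$, the function
$$\varepsilon=\min\{1,\ \ell^{-1}+C_1\xi+C_1\ell^2\|D^2A\|_\infty\}$$
is therefore valid everywhere, and it is slow with a universal $\Lambda$. Finally, Hölder's inequality and $\|\nabla S\|_p^2\le C\|S\|_p\|D^2S\|_p$ give
$$\int\xi\rho+\ell\int|\nabla\sqrt{\boldsymbol\rho}|^2\le C\ell^2N^{1-1/p}\|D^2S\|_p.$$
So (2.1) implies (2.2). ∎

### Proof of Theorem 1(b)

Let $\varepsilon^0_\delta(y)$ be the infimum of the numbers valid at $y$ for the unscaled profiles at scale $\delta$. Put
$$\varepsilon_\delta(z)=\sup_y2^{-|y-z|/\delta}\varepsilon_\delta^0(y).$$
This function is continuous. We claim that $\int\varepsilon_\delta n=o(\delta)$ as $\delta\to0$.

Let $v=n^{1/p}$ and $G=\langle A\rangle^{2/p}|\nabla S|+s|\nabla A|$. Both lie in $L^p$ by (1.2). Moreover $|\nabla v|\le CG$ and, where $\rho>0$,
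$$|\nabla S|/s+|\nabla A|/\langle A\rangle\le G/v.$$
Fix $q\in(3,p)$ and put $\mathfrak m(z)=\sup_{R>0}(R^{-3}\int_{B(z,R)}G^q)^{1/q}$, so that $\mathfrak m\in L^p$.

Let $\rho(z)>0$ and suppose $R\,\mathfrak m(z)/v(z)$ is small. Morrey's inequality first gives $v\ge v(z)/2$ on $B(z,R)$. It then bounds the oscillations of $\log\rho$, $S/s$, $\log\langle A\rangle$ and $A/\langle A(z)\rangle$ on this ball by $CR\,\mathfrak m(z)/v(z)$. Both $M$ and $u$ are Lipschitz functions of $S/s$. Using zero slopes, we obtain
$$\varepsilon_\delta^0(y)\le C(|y-z|+\delta)\,\mathfrak m(z)/v(z)\qquad\text{for all }y.\tag{2.4}$$
The bound is trivial when its right side is not small. Thus $\varepsilon_\delta n/\delta\le C\mathfrak m v^{p-1}\in L^1$.

On $\{\rho>0\}$, the functions $\log\rho$, $M$, $A$ and $u$ are in $W^{1,p}_{\rm loc}$. They are therefore differentiable at almost every $z$ in this set, and $\nabla u(z)=0$ if $u(z)=0$. Using the derivatives at $z$ as slopes gives $\sup_{|y-z|\le R\delta}\varepsilon^0_\delta(y)=o(\delta)$ for every fixed $R$. Together with (2.4), this gives $\varepsilon_\delta(z)=o(\delta)$. Dominated convergence proves the claim.

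Now apply Theorem 2 to $(\boldsymbol\rho_N,A_N)$ with
$$\ell=aN^{1/6},\qquad \delta=aN^{-1/6},\qquad \varepsilon(x)=\min\{1,\ell^{-1}+\varepsilon_\delta(N^{-1/3}x)\},\qquad\Lambda=2^{10}.$$
We obtain $\limsup N^{-5/6}\operatorname{Err}(N)\le C/a$ for every $a>0$. ∎

The rest of the paper proves Theorem 2. From now on $\ell\ge100$, and constants depend only on $\Lambda$ and $\rho_*$. All states have bounded density and finite energy.

## 3. Tools

### Fisher information

For a scalar or matrix function $R\ge0$ in $W^{1,1}_{\rm loc}$, define pointwise
$$J(R)=\sum_j\sup_{X=X^*}\operatorname{tr}(X\partial_jR-RX^2).$$
In an eigenbasis of $R$ with eigenvalues $a_i$, this equals $\sum|(\partial_jR)_{ik}|^2/(2a_i+2a_k)$. The formula for $|\nabla\sqrt R|^2$ has denominators $(\sqrt{a_i}+\sqrt{a_k})^2$ instead. Approximating $R$ by $R+\delta$ shows that $\sqrt R\in H^1_{\rm loc}$ if $J(R)\in L^1_{\rm loc}$, and that
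$$J(R)\le|\nabla\sqrt R|^2\le2J(R).$$
For scalars, $J(f)=|\nabla\sqrt f|^2$.

By its definition, $J$ is positively homogeneous and subadditive, also for integrals, and $J(\operatorname{tr}R)\le J(R)$. The supremum is a quadratic form in $\partial_jR$ and decreases when $R$ increases. Hence
$$J(fR)\le2fJ(R)+2J(f)\operatorname{tr}R\qquad(f\ge0\text{ scalar}),\tag{3.1}$$
$$J(R_1-R_2)\le\tfrac2c\big(J(R_1)+J(R_2)\big)\qquad\text{if }0\le R_2\le(1-c)R_1.\tag{3.2}$$
In particular $\rho|\nabla M|^2\le C\rho J(M)\le CJ(\boldsymbol\rho)$.

### Splitting the Coulomb energy

Let $W=\eta*\eta*|x|^{-1}$ and $Y=|x|^{-1}-W$. The kernel $W$ is positive definite, and $|D^jW(x)|\le C\langle x\rangle^{-1-j}$ for $j\le2$. By Newton's theorem, $Y\ge0$ is integrable and supported in $B(0,2)$. Also $Y\ge1$ near $0$.

For a state with $\rho\le\rho_*$, let $\mu=\sum_i\delta_{x_i}$ be its random configuration of positions, and let $\nu=\mu-\rho$. Let $I[k]$ denote $I$ with a bounded factor $k(x,y)$ inserted in the integrand. Then
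$$2I[k]=\mathbb E\iint kW\,d\nu\,d\nu+\iint kY(\rho^{(2)}-\rho\otimes\rho)-W(0)\int k(x,x)\rho,\tag{3.3}$$
where $W$ and $Y$ are evaluated at $x-y$. For bounded $f\ge0$ put
$$H(f)=\frac12\mathbb E\iint(f\otimes f)W\,d\nu\,d\nu+\frac12\iint(f\otimes f)Y\rho^{(2)}.$$
Both terms are non-negative, and (3.3) gives
$$|I[f\otimes f]-H(f)|\le C\int f^2\rho.\tag{3.4}$$
We write $\mathcal H(\Gamma)=\mathcal T_A(\Gamma)+H(1)+\int n$.

### Superposing states

Let $G$ be a contraction between one-particle spaces. Second-quantize the isometry $\psi\mapsto G\psi\oplus(1-G^*G)^{1/2}\psi$ and trace out the second factor. This maps $\Gamma$ to a state $G\cdot\Gamma$ with reduced density matrices $G^{\otimes k}\Gamma^{(k)}(G^*)^{\otimes k}$; see [9].

We say that a state has *weight* $w$, where $0\le w\le1$ is a scalar function, if it is of the form $G\cdot\Gamma$ with $GG^*\le w$.

Let $\Gamma_j=G_j\cdot\Gamma_j^0$ have weights $w_j$, for $j=1,2$, with $w_1+w_2\le1$. Then $(\psi_1,\psi_2)\mapsto G_1\psi_1+G_2\psi_2$ is a contraction, the fermionic analogue of a beam splitter. Apply it to $\Gamma_1^0\otimes\Gamma_2^0$. The resulting *superposition* has weight $w_1+w_2$, one-particle density matrix $\gamma_1+\gamma_2$, and pair density
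$$\rho_1^{(2)}+\rho_2^{(2)}+\rho_1\otimes\rho_2+\rho_2\otimes\rho_1-2\operatorname{Re}\operatorname{tr}\gamma_1(x,y)\gamma_2(y,x).$$
The other cross terms vanish because each factor conserves particle number. Its energy is therefore
$$\mathcal E_A(\Gamma_1)+\mathcal E_A(\Gamma_2)-\operatorname{Re}\iint\frac{\operatorname{tr}\gamma_1(x,y)\gamma_2(y,x)}{|x-y|}.\tag{3.5}$$
The last term vanishes if $\rho_1\rho_2=0$.

**Lemma 3 (filling).** *Let $\Gamma$ have density at most $\rho_*$ and weight $1-w$, where $w$ is compactly supported or $w\equiv1$. Let $\boldsymbol\sigma\ge0$ have trace $\sigma\le2\rho_*w$. Then*
$$E_A(\boldsymbol\rho_\Gamma+\boldsymbol\sigma)\le\mathcal E_A(\Gamma)+C\int\big(\sigma\langle A\rangle^2+J(\boldsymbol\sigma)\big).$$

*Proof.* Assume the right side is finite. Let $\Pi$ be the free Fermi projection whose scalar kernel satisfies $\Pi(0)=2\rho_*$. Put $\gamma'=(2\rho_*)^{-1}\sqrt{\boldsymbol\sigma}\,\Pi\sqrt{\boldsymbol\sigma}$. Then $\gamma'=\sqrt w\gamma^0\sqrt w$ with $0\le\gamma^0\le1$ of trace class.

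The quasi-free state of $\gamma'$ thus has weight $w$, density $\boldsymbol\sigma$, and $I\le0$. Since $\nabla\Pi(0)=0$, it has $\mathcal T_0=\int|\nabla\sqrt{\boldsymbol\sigma}|^2+C\int\sigma$. Also $\mathcal T_A\le2\mathcal T_0+2\int\sigma|A|^2$.

Superpose this state with $\Gamma$. We have $\int|\gamma(x,y)|^2dy\le\rho_\Gamma(x)$ and $\Pi(x)/|x|\in L^2$. Using $2\sqrt{\sigma(x)\sigma(y)}\le\sigma(x)+\sigma(y)$ and Cauchy–Schwarz, the last term of (3.5) is at most $C\int\sigma$ in modulus. ∎

Taking the vacuum for $\Gamma$, and using (3.4), gives the first two bounds below. The third follows from them for any minimizer $\Gamma_{\min}$:
$$-C\int\rho\le E_A(\boldsymbol\rho)\le C\int(n+J(\boldsymbol\rho)),\qquad\mathcal H(\Gamma_{\min})\le C\int(n+J(\boldsymbol\rho)).\tag{3.6}$$

**Lemma 4.** *Let $\bar\rho$ be bounded, with $\bar\rho\langle A\rangle^2\in L^1$. On the densities with $\rho\le\bar\rho$, the infimum $E_A(\boldsymbol\rho)$ is attained when it is finite. It is lower semicontinuous under $L^1$ convergence of $\boldsymbol\rho$ and uniform convergence of $A$. At fixed $\rho$ and $A$, it is convex in $\boldsymbol\rho$.*

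*Proof.* Convexity follows by mixing states. For the other claims, choose a continuous $V\ge1$ with $V\to\infty$ and $\int V\bar\rho<\infty$. Let $\mathbb H$ be the second quantization of $-\Delta+V$, and let $\mathcal N$ be the number operator. By the Pauli principle, $(1+\mathcal N)(1+\mathbb H)^{-1}$ is compact.

Along a sequence of states with bounded energy, $\operatorname{Tr}\mathbb H\Gamma_j$ is bounded. Hence a subsequence of $(1+\mathcal N)\Gamma_j$ converges in trace norm. The densities and the Hartree terms converge. The kinetic and Coulomb energies are closed non-negative forms, so they are lower semicontinuous. Finally, $|\mathcal T_A^{1/2}-\mathcal T_{A'}^{1/2}|\le\|A-A'\|_\infty\|\bar\rho\|_1^{1/2}$. ∎

## 4. Pasting

We index balls by $B=(z,r)\in\mathbb R^3\times(-2,\ell)$ and use the measure
$$dB=dz\,dm(r),\qquad dm(r)=\frac{15}{\pi\ell^5}(\ell-r)\,dr.$$
The mass of $m$ is at most $C\ell^{-3}$. Balls of radius $\le0$ are empty. Put
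$$\chi_B=1_{B(z,r)}*\eta,\qquad\chi_B^+=1_{B(z,r+2)}*\eta,\qquad\Sigma_B=\{x:r-3\le|x-z|\le r+3\}.$$
For every $x$,
$$\int\chi_B(x)\,dB=1,\qquad\int\chi_B^+(x)\,dB=\omega:=(1+2/\ell)^5,\qquad\int1_{\Sigma_B}(x)\,dB\le C/\ell.\tag{4.1}$$
The family $(\chi_B^+,dB/\omega)$ is the family $(\chi_B,dB)$ at scale $\ell+2$.

Glaeser's inequality [5] states that $|\nabla g|^2\le2\|D^2g\|_\infty g$ for $g\ge0$. It gives $J(g)\le C1_{\Sigma_B}$ for $g=\chi_B,\ 1-\chi_B,\ \chi_B^+,\ 1-\chi_B^+$.

**Lemma 5.** *Let $h(x-y)=\int\chi_B(x)\chi_B(y)\,dB$. Then $h\ge1/2$ on $B(0,2)$. Every state with $\rho\le\rho_*$ satisfies*
$$I[h]\le I+C\mathcal H(\Gamma)/\ell,\tag{4.2}$$
$$\int\Big[\mathcal E_A\big((1-\chi_B^+)^{1/2}\cdot\Gamma\big)-\mathcal E_A(\Gamma)\Big]dB\le-\omega\,\mathcal E_A(\Gamma)+C\mathcal H(\Gamma)/\ell.\tag{4.3}$$

*Proof.* Let $h_0$ be the same kernel for the sharp balls $1_{B(z,r)}$. Two balls of radius $r$ at distance $s\le2r$ overlap in the volume $\frac\pi{12}(4r+s)(2r-s)^2$. Therefore
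$$h_0(0)=1,\qquad h_0'(0)=-\frac5{4\ell},\qquad h_0''(s)=\frac{15}{4\ell^5}\,s\,(\ell-s/2)_+^2.$$
Thus $U=(1-h_0)/|x|$ is the Newton potential of a positive multiple of $(1-|x|/2\ell)_+^2$.

The Fourier transform of $(1-|x|)_+^2$ at radius $k$ is a positive multiple of $k^{-5}(2k+k\cos k-3\sin k)$. It is non-negative, because
$$\frac{d}{dk}\Big(k-\frac{3\sin k}{2+\cos k}\Big)=\frac{(1-\cos k)^2}{(2+\cos k)^2}.$$
So $U$ is positive definite, and
$$2(I-I[h_0])=\mathbb E\iint U\,d\nu\,d\nu-U(0)\int\rho\ge-\frac5{4\ell}\int\rho.$$

Each $\chi_B$ is an average of translates of a sharp ball. Since $W$ is positive definite, Jensen's inequality gives $\iint hW\,d\nu\,d\nu\le\iint h_0W\,d\nu\,d\nu$. Moreover $h=h_0*\eta*\eta$, and $h_0$ is $\frac5{4\ell}$-Lipschitz. Hence $|h-h_0|\le C/\ell$, and $h\ge1/2$ on $B(0,2)$. Now (3.3) gives (4.2).

In (4.3), the Coulomb part equals $\omega(I[h]-2I)$, with $h$ taken at scale $\ell+2$. The kinetic part is at most
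$$\int dB\int\big(-\chi_B^+\tau_A+C1_{\Sigma_B}(\tau_A+\rho)\big).$$
Apply (4.1) and (4.2). ∎

Let $\kappa\in[1/\ell,1]$, and let $\boldsymbol\rho_B$ be a density on $B(z,2\ell)$ with square root in $H^1$. A *piece* for $(B,\kappa,\boldsymbol\rho_B)$ is a state of weight $(1-\kappa)\tilde\chi_B$ and density $(1-\kappa)\tilde\chi_B\beta_B\boldsymbol\rho_B$. Here $\tilde\chi_B$ and $\beta_B$ are scalar $H^1$ functions with
$$1_{B(z,r-3)}\le\tilde\chi_B\le1_{B(z,r+1)},\qquad J(\tilde\chi_B)+J(1-\tilde\chi_B)\le C,\qquad|\beta_B-1|\le\kappa/4\ \text{ on }B(z,r+1).\tag{4.4}$$
If $\kappa=1$ or $r\le0$, the vacuum is a piece, with $\tilde\chi_B=\chi_B$ and $\beta_B=1$.

**Lemma 6 (pasting).** *Let $\rho\le\rho_*$ and $n+J(\boldsymbol\rho)\in L^1$. For every $B$, let $\kappa=\kappa(z)\in[1/\ell,1]$. Let $\boldsymbol\rho_B$ and $\boldsymbol\rho_B'$ be densities on $B(z,2\ell)$ with trace $\rho$ and square roots in $H^1$. Let $\Gamma_B$ be a piece for $(B,\kappa,\boldsymbol\rho_B)$. Assume that all these data, except possibly the states, are Borel in $B$. Put*
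$$\hat{\boldsymbol\rho}_B=(1-\chi_B^+)\boldsymbol\rho+\chi_B^+\big((1-\tfrac\kappa2)\boldsymbol\rho_B+\tfrac\kappa2\boldsymbol\rho_B'\big).$$
*Assume that*
$$\hat{\boldsymbol\rho}_B=\boldsymbol\rho\ \text{ for large }|z|,\qquad\int(\hat{\boldsymbol\rho}_B-\boldsymbol\rho)\,dB=0,\tag{4.5}$$
*and that $\int\mathcal E_A(\Gamma_B)\,dm(r)\le\Phi(z)$ for every $z$, with $\Phi\in L^1$. Then*
$$E_A(\boldsymbol\rho)\le\int\Phi+C\int J(\boldsymbol\rho)+C\int dB\int\Big[\chi_B^+\big(\kappa n+J(\boldsymbol\rho_B)+\kappa J(\boldsymbol\rho'_B)\big)+\ell\tilde\chi_B\rho|\nabla\beta_B|^2\Big].$$

*Proof.* Let $\Gamma$ be a minimizer for $\boldsymbol\rho$. Fix $B$ and drop it from the notation for the scalar functions. Note that $\chi^+=1$ on $B(z,r+1)$.

Superpose $(1-\chi^+)^{1/2}\cdot\Gamma$ and $\Gamma_B$. Their densities do not overlap, so their energies add. The superposition has weight $1-w$, where
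$$w=\chi^+(1-\tilde\chi)+\kappa\tilde\chi\le1_{\Sigma_B}+\kappa\chi^+.$$
Its density is $\hat{\boldsymbol\rho}_B-\boldsymbol\sigma$, where
$$\boldsymbol\sigma=f\boldsymbol\rho_B+\tfrac\kappa2\chi^+\boldsymbol\rho_B',\qquad f=(1-\tfrac\kappa2)\chi^+(1-\tilde\chi)+\tilde\chi\big[\tfrac\kappa2-(1-\kappa)(\beta-1)\big].$$
The bracket lies in $[\kappa/4,3\kappa/4]$. Hence
$$0\le f\le\chi^+,\qquad\sigma\le2\rho w,\qquad J(f)\le C1_{\Sigma_B}+C\ell\tilde\chi|\nabla\beta|^2.$$
Let $D_B$ denote the inner integral in the conclusion of the lemma. Lemma 3 and (3.1) give
$$E_A(\hat{\boldsymbol\rho}_B)\le\mathcal E_A\big((1-\chi^+)^{1/2}\cdot\Gamma\big)+\mathcal E_A(\Gamma_B)+C\int_{\Sigma_B}n+CD_B.$$

Every $\hat{\boldsymbol\rho}_B$ has trace $\rho$. By Lemma 4, $B\mapsto E_A(\hat{\boldsymbol\rho}_B)$ is Borel and Jensen's inequality applies. Using (4.5) on a bounded set of balls containing all those with $\hat{\boldsymbol\rho}_B\ne\boldsymbol\rho$, we get
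$$0\le\int\big[E_A(\hat{\boldsymbol\rho}_B)-E_A(\boldsymbol\rho)\big]dB.$$
Insert the previous bound, integrating first in $r$, and use (4.3). This gives
$$\omega E_A(\boldsymbol\rho)\le\int\Phi+C\mathcal H(\Gamma)/\ell+C\int D_B\,dB.$$
Conclude with (3.6), $\omega-1\le C/\ell$ and $\kappa\ge1/\ell$. ∎

## 5. Cutting and deforming

Let $B=(z,r)$ with $r>0$, and let $b\in\mathbb R^3$ with $\ell|b|\le10^{-3}$. Write $R=r+1$ and $y=x-z$, and define
$$T_B(x)=z+\frac{(1-R^2|b|^2)(y-R^2b)-|y-R^2b|^2b}{1-2b\cdot y+|b|^2|y|^2},\qquad\lambda_B(x)=\frac{1-R^2|b|^2}{1-2b\cdot y+|b|^2|y|^2}.$$
This is the standard Möbius automorphism of $B(z,R)$; see [1]. Its inverse is obtained by replacing $b$ with $-b$. The matrix $DT_B/\lambda_B$ is orthogonal, and
$$|T_Bx-T_Bx'|=\lambda_B(x)^{1/2}\lambda_B(x')^{1/2}|x-x'|.\tag{5.1}$$
On $B(z,3\ell)$, Taylor expansion gives
$$\begin{aligned}T_Bx&=x+O(\ell^2|b|),&DT_B&=1+2b\cdot y+2(y\otimes b-b\otimes y)+O(\ell^2|b|^2),\\ \lambda_B&=1+2b\cdot y+O(\ell^2|b|^2),&\nabla\lambda_B&=2b+O(\ell|b|^2).\end{aligned}\tag{5.2}$$
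The function $\tilde\chi_B=\chi_B\circ T_B^{-1}$ satisfies the first two conditions of (4.4).

Suppose we are also given a number $\kappa\in[1/\ell,1]$ and, on $B(z,R)$, a unitary-valued $V_B\in H^1$ and a field $A_B$. Define a contraction $G_B$, with range supported in this ball, by
$$(G_B\psi)(T_Bx)=\lambda_B(x)^{-3/2}\chi_B(x)^{1/2}V_B(x)\psi(x).$$
For a state $\Gamma$, put
$$\Gamma_B=(\sqrt{1-\kappa}\,G_B)\cdot\Gamma,\qquad\hat A_B=V_B^*\,\big[DT_B^{\mathsf T}(A_B\circ T_B)\big]\,V_B.\tag{5.3}$$
The state $\Gamma_B$ has weight $(1-\kappa)\tilde\chi_B$ and density
$$(1-\kappa)\tilde\chi_B\cdot(\lambda_B^{-3}V_B\boldsymbol\rho V_B^*)\circ T_B^{-1}.\tag{5.4}$$
For $r\le0$, let $\Gamma_B$ be the vacuum and $T_B$ the identity.

**Lemma 7 (cutting).** *There is $\theta=\theta(\Lambda,\rho_*)\in(0,10^{-6}]$ with the following property. Let $\Gamma$ have density $\rho\le\rho_*$, let $A$ be a field, and let $\kappa$ be $\Lambda$-slow. Use (5.3) with Borel data $\kappa(z)$, $b_z$, $V_B$, $A_B$. Assume that*
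$$\ell^2|b_z|^2\le\theta\kappa(z),\qquad\ell|b_z-b_{z'}|\le\theta\kappa(z)\quad\text{for }|z-z'|\le5\ell,\tag{5.5}$$
*and that, at every point $x$,*
$$|\hat A_B-A|^2\le\theta\kappa(x)\langle A\rangle^2\ \text{ if }x\in B(z,r+1),\qquad\Big|\int\chi_B(\hat A_B-A)\,dB\Big|\le\theta\kappa(x)\langle A\rangle.\tag{5.6}$$
*Then*
$$\int\mathcal E_{A_B}(\Gamma_B)\,dB\le\mathcal E_A(\Gamma)+C\mathcal R,\qquad\mathcal R=\int\kappa n+\frac{\mathcal H(\Gamma)}\ell+\ell\int dB\int\chi_B\rho|\nabla V_B|^2.$$

*Proof.* The constants below do not depend on $\theta$. We may assume $\mathcal R<\infty$. Put
$$\Gamma_B^0=G_B\cdot\Gamma,\qquad f_B=\chi_B\lambda_B^{-1/2},\qquad\mathcal K_B=\mathcal T_{A_B}(\Gamma_B^0)+H(f_B),\qquad\mathcal K=\int\kappa(z)\mathcal K_B\,dB.$$
Here and below, $H$ and $I[\cdot]$ refer to $\Gamma$. By (5.1), $I(\Gamma_B^0)=I[f_B\otimes f_B]$. The quantity $\mathcal K$ is finite, by Step 1 below, (3.4), and $\int f_B\otimes f_B\,dB\le2$.

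Passing from $\Gamma_B^0$ to $\Gamma_B$ multiplies the kinetic energy by $1-\kappa$ and $I$ by $(1-\kappa)^2$. So (3.4) gives
$$-C\int\chi_B\rho\le\mathcal E_{A_B}(\Gamma_B)\le\mathcal E_{A_B}(\Gamma_B^0)-\kappa(z)\mathcal K_B+C\kappa(z)\int\chi_B\rho.\tag{5.7}$$
It therefore suffices to prove
$$\int\mathcal E_{A_B}(\Gamma^0_B)\,dB\le\mathcal E_A(\Gamma)+C\theta\mathcal K+C\mathcal R,\tag{5.8}$$
and then to choose $\theta\le1/C$.

**Step 1: kinetic energy.** A change of variables gives
$$\mathcal T_{A_B}(\Gamma_B^0)=\sum_k\int\lambda_B^{-2}\big|\sqrt{\chi_B}\,(-i\nabla+\hat A_B)\psi_k+Z_B\psi_k\big|^2,$$
where $|Z_B|\le C1_{\Sigma_B}+\sqrt{\chi_B}(C/\ell+|\nabla V_B|)$. Let $X_B=\int\chi_B\lambda_B^{-2}\tau_{\hat A_B}$. By Cauchy–Schwarz,
$$|\mathcal T_{A_B}(\Gamma_B^0)-X_B|\le C\int\big[(1_{\Sigma_B}+\chi_B/\ell)(\tau_A+n)+\ell\chi_B\rho|\nabla V_B|^2\big].$$
The integral of the right side over $B$ is at most $C\mathcal R$.

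At a fixed point $x$ we have
$$\tau_{\hat A_B}=\tau_A+j_x(\hat A_B-A)+O(\theta\kappa n),\qquad\lambda_B^{-2}=1-4b_x\cdot(x-z)+O(\theta\kappa).$$
Here $j_x$ is a linear form, independent of $B$, of norm at most $2\sqrt{\rho\tau_A}$. Multiply these expansions and integrate against $\chi_B(x)\,dB$. Since $\int\chi_B(x)(x-z)\,dB=0$, the hypotheses give
$$\int X_B\,dB\le\mathcal T_A(\Gamma)+C\theta\int\kappa(\tau_A+n).$$
Also $\int\chi_B\tau_A\le CX_B+C\int\chi_Bn$. As $\kappa$ is slow, this implies $\int\kappa\tau_A\le C\mathcal K+C\mathcal R$. This proves the kinetic part of (5.8).

**Step 2: cancellation in the Coulomb kernel.** We have $\int I(\Gamma_B^0)\,dB=I[h]+I[k]$, where
$$k(x,y)=\int\chi_B(x)\chi_B(y)\big(\lambda_B(x)^{-1/2}\lambda_B(y)^{-1/2}-1\big)\,dB.$$
By (4.2), it remains to show $I[k]\le C\theta\mathcal K+C\mathcal R$.

The reflection $z\mapsto x+y-z$ shows that
$$\int\chi_B(x)\chi_B(y)(x+y-2z)\,dz=0.$$
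So for any fixed $a$ we may replace the parenthesis in $k$ by
$$q_B(x,y)=\lambda_B(x)^{-1/2}\lambda_B(y)^{-1/2}-1+b_a\cdot(x+y-2z).$$
For $|x-a|\le\ell$ and $x,y\in B(z,r+1)$, (5.2) and (5.5) give
$$|q_B|+\ell|\nabla q_B|+\ell^2|\nabla_x\nabla_yq_B|\le C\theta\kappa(a).$$

Two spherical shells of radius $r$ and thickness $2$, with centers at distance $d$, meet in a volume at most $C(r+1)^2/\langle d\rangle$. This follows in bipolar coordinates, where $dz=2\pi d^{-1}ss'\,ds\,ds'$. Consequently
$$\int|\nabla\chi_B(x)|\,dB\le\frac C\ell,\qquad\int|\nabla\chi_B(x)||\nabla\chi_B(y)|\,dB\le\frac C{\ell\langle x-y\rangle}.$$
We conclude that the smooth kernel $k$ satisfies
$$|k|+\ell|\nabla k|+\ell\langle x-y\rangle|\nabla_x\nabla_yk|\le C\theta\kappa(x).\tag{5.9}$$

For $|x-y|\le2$, Lemma 5 gives $\kappa(x)\le C\int\kappa(z)f_B(x)f_B(y)\,dB$. Hence the last two terms of (3.3) are at most $C\theta\mathcal K+C\mathcal R$. It remains to bound $\mathbb E\iint kW\,d\nu\,d\nu$.

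**Step 3: local electric fields.** Let
$$\mathsf F_B=\frac{x}{4\pi|x|^3}*(f_B\nu),\qquad Q_B(x)=\int_{B(x,1)}|\mathsf F_B|,$$
so that $\operatorname{div}\mathsf F_B=f_B\nu$. We claim that
$$\mathbb E\|Q_B\|_2^2\le CH(f_B)+C\int\chi_B\rho.\tag{5.10}$$

First, $4\pi\|\eta*\mathsf F_B\|_2^2=\iint(f_B\otimes f_B)W\,d\nu\,d\nu$. Second, by Newton's theorem, $\mathsf F_B-\eta*\mathsf F_B$ is the convolution of $f_B\nu$ with an integrable kernel supported in the unit ball. Its contribution to $Q_B(x)$ is at most $C\int_{B(x,2)}f_B\,d(\mu+\rho)$.

Choose $c>0$ with $Y\ge1$ on $B(0,2c)$, and cover $B(0,2)$ by finitely many balls of radius $c$. This gives
$$\int\Big(\int_{B(x,2)}f_B\,d\mu\Big)^2dx\le C\sum_if_B(x_i)^2+C\sum_{i\ne j}f_B(x_i)f_B(x_j)Y(x_i-x_j).$$
Taking expectations and using $\rho\le\rho_*$ proves (5.10).

**Step 4: the long-range part.** Take $\vartheta\in C_c^\infty(B(0,1/4))$ with integral one, and put $\vartheta_a=\vartheta((\cdot-a)/\ell)$. Fix $r\in[\ell/2,\ell)$ and write $B=(a,r)$, $B'=(a',r)$. Since $\chi_B=1$ on the support of $\vartheta_a$,
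$$\iint kW\,d\nu\,d\nu=\ell^{-6}\iint_{|a-a'|\le3\ell}S_{a,a'}\,da\,da',$$
where
$$S_{a,a'}=\iint gW\,d(f_B\nu)(x)\,d(f_{B'}\nu)(y),\qquad g=k\cdot(\vartheta_a\lambda_B^{1/2})\otimes(\vartheta_{a'}\lambda_{B'}^{1/2}).$$
Integration by parts gives
$$S_{a,a'}=\sum_{i,j}\iint\partial_{x_i}\partial_{y_j}(gW)\,\mathsf F_{B,i}(x)\,\mathsf F_{B',j}(y)\,dx\,dy.$$
The function $g$ obeys (5.9) with $\kappa(a)$ on the right. In particular $|g(x,y)-g(x,x)|\le C\theta\kappa(a)|x-y|/\ell$. Therefore
$$\partial_{x_i}\partial_{y_j}(gW)=-g(x,x)\,1_{B(a,4\ell)}(y)\,\partial_i\partial_jW(x-y)+O\Big(\frac{\theta\kappa(a)\,1_{|x-y|\le8\ell}}{\ell\langle x-y\rangle^2}\Big).$$

Convolution with $D^2|x|^{-1}$ is bounded on $L^2$. So the first term contributes at most
$$C\,\|\eta*(g(x,x)\mathsf F_B)\|_2\,\|\eta*(1_{B(a,4\ell)}\mathsf F_{B'})\|_2\le C\theta\kappa(a)\|Q_B\|_2\|Q_{B'}\|_2.$$
The remainder is bounded by $C\theta\kappa(a)\,(1_{B(0,1)}*P*1_{B(0,1)})(x-y)$, where $P(x)=\ell^{-1}\langle x\rangle^{-2}1_{|x|\le9\ell}$. Since $\|P\|_1\le C$, Young's inequality gives the same bound for its contribution.

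Integrating over $a$ and $a'$, and using that $\kappa$ is slow, we get
$$\Big|\iint kW\,d\nu\,d\nu\Big|\le C\theta\ell^{-3}\int\kappa(a)\|Q_{(a,r)}\|_2^2\,da.$$
Take expectations and average over $r\in[\ell/2,\ell)$ with respect to $m$. This interval has mass at least $\ell^{-3}/C$. By (5.10), the result is at most $C\theta\mathcal K+C\mathcal R$. This proves (5.8). ∎

## 6. The homogeneous gas

Let $e^+$ and $e^-$ be the upper and lower limits in (1.1). By (3.6), $|e^\pm|\le Cn_0$, where $n_0=\rho_0\langle A_0\rangle^2$. A *polarization* is a non-negative matrix of trace one.

**Lemma 8.** *Fix $z$, $\kappa\in[1/\ell,1]$, $\rho_0\in(0,\rho_*]$ and a constant field $A_0$. In this lemma $B=(z,r)$, only $r$ varies, and all data are Borel in $r$.*

*(i) Let $M_0$ be a polarization. Let $b$, $V_B$, $A_B$ satisfy*
$$\ell^2|b|^2\le\theta\kappa,\qquad|\hat A_B-A_0|^2\le\theta\kappa\langle A_0\rangle^2,\qquad\Big|\iint\chi_B(\hat A_B-A_0)\,dx\,dm\Big|\le\theta\kappa\langle A_0\rangle.$$
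*Then there is a state $\Gamma$, with density $\rho_0M_0$ on $B(z,2\ell)$, for which the states (5.3) satisfy*
$$\int\mathcal E_{A_B}(\Gamma_B)\,dm\le e^-(\rho_0M_0,A_0)+C\kappa n_0+C\ell\rho_0\iint\chi_B|\nabla V_B|^2\,dx\,dm.$$

*(ii) Let $M_B(x)$ be polarizations, and let $\Gamma_B$ be pieces for $(B,\kappa,\rho_0M_B)$. Put $\bar M=\omega^{-1}\iint\chi_B^+M_B\,dx\,dm$. Then*
$$e^+(\rho_0\bar M,A_0)\le\int\mathcal E_{A_0}(\Gamma_B)\,dm+C\kappa n_0+C\rho_0\iint\big(\chi_B^+J(M_B)+\ell\tilde\chi_B|\nabla\beta_B|^2\big)\,dx\,dm.$$

*Proof.* Assume the right sides are finite. Translate the data from $z$ to every center.

(i) The translated data satisfy (5.5) and (5.6). Apply Lemma 7 to a minimizer for $F_R\rho_0M_0$. By (3.6), it has $\mathcal H\le Cn_0R^3+O(R^2)$. By the left inequality in (5.7), the centers outside $B(0,R-3\ell)$ contribute at least $-O(R^2)$. Some center in $B(0,R-3\ell)$ contributes no more than the average over that ball. Translate this center back to $z$. Taking $R$ large along a sequence that realizes $e^-$ proves (i).

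(ii) Apply Lemma 6 to $F_R\rho_0\bar M$, with $\boldsymbol\rho_B=\boldsymbol\rho_B'=F_R\rho_0M_B$. Condition (4.5) holds by the definition of $\bar M$. For centers in $B(0,R-3\ell)$ use the translated pieces. For the other centers use the vacuum with $\kappa=1$; they contribute $O(R^2)$. Divide by $|B(0,R)|$ and let $R\to\infty$. ∎

For spin spirals the next lemma is contained in [2, Theorem 3.1 and Proposition E.2]. We adapt the argument to general $A_0$.

**Lemma 9.** *The limit (1.1) exists and is a Borel function, and $|e|\le Cn_0$. The map $M\mapsto e(\rho_0M,A_0)$ is $Cn_0$-Lipschitz on the polarizations $M\ge1/8$. If $P$ is a rank-one projection and $M(t)=(1-t)P+t(1-P)$, then*
$$|e(\rho_0M(t),A_0)-e(\rho_0M(t'),A_0)|\le Cn_0|t^{1/3}-t'^{1/3}|\qquad(0\le t,t'\le\tfrac12).\tag{6.1}$$

*Proof.* Use Lemma 8(i) with $b=0$, $V_B=1$, $A_B=A_0$ and $\kappa=1/\ell$. Insert the resulting pieces in Lemma 8(ii). This gives $e^+\le e^-+Cn_0/\ell$ for every $\ell$, so the limit exists. By Lemma 4, $e$ is Borel and convex in $M$. Boundedness and convexity give the Lipschitz bound.

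Put $\phi(t)=e(\rho_0M(t),A_0)$. We claim that
$$\phi(0)\le\phi(t)+Cn_0t^{1/3}.\tag{6.2}$$
We may assume $\ell:=t^{-1/3}\ge100$. Take the pieces $\Gamma_B$ just described, for the polarization $M(t)$. They satisfy $\int\mathcal T_{A_0}(\Gamma_B)\,dm\le Cn_0$ by (3.4). The state $P\cdot\Gamma_B$ is a piece for $(B,1/\ell,\rho_0P)$, with $\beta_B=1-t$.

Applying $P$ increases neither $\mathcal T_0$ nor the pair density. The Hartree term drops by at most $Ct\ell^2\rho_0\int\chi_B$. Since $A_0\cdot(-i\nabla)$ is symmetric, the terms of $\mathcal T_{A_0}$ containing $A_0$ change by at most
$$C\sum_k\|(1-P)\psi_k\|\big(|A_0|\|\nabla\psi_k\|+|A_0|^2\|\psi_k\|\big)\le C\sqrt t\,\Big(\mathcal T_{A_0}(\Gamma_B)+n_0\int\chi_B\Big).$$
Lemma 8(ii) now gives $\phi(0)\le\phi(t)+Cn_0(\ell^{-1}+t\ell^2+\sqrt t)$, which is (6.2).

The function $\phi$ is convex and bounded on $[0,1]$. Comparing with the secants to $0$ and $1$ gives $-Cn_0t^{-2/3}\le\phi'(t)\le Cn_0$ for almost every $t\le1/2$. Convexity also gives $\phi(t)\le\phi(0)+Cn_0t$, so $\phi$ is continuous at $0$. Integration yields (6.1). ∎

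We also need an elementary inequality. If $a\ge0$, $d>0$, and $X$ is a symmetric random variable with $|X|\le d$, then
$$a\le\|a+X\|_3\le a+\frac{2d^2}{a+d}.\tag{6.3}$$
The lower bound is Jensen's inequality. For $a\ge d$, the upper bound follows from $\mathbb E(a+X)^3=a^3+3a\mathbb EX^2\le(a+d^2/a)^3$. For $a<d$, it follows from $\|a+X\|_3\le a+d$.

## 7. Proof of Theorem 2

### 7.1 Preparations

We may assume that $\varepsilon=1$ outside a bounded set. To see this, replace $\varepsilon$ by $\max\{\varepsilon,\min(1,2^{(|x|-R)/10\ell})\}$ and let $R\to\infty$ at the end.

Let $K$ be a large constant depending on $\Lambda$ and $\rho_*$, and put $\kappa=\min(1,K\varepsilon)$. This function is $\Lambda$-slow. In this section the constants in $O(\cdot)$ do not depend on $K$, whereas $C$ may.

Call $z$ *good* if $\kappa(z)<1$, and *bad* otherwise. At bad points, $|e(\boldsymbol\rho,A)|\le C\varepsilon n$. Call $x$ *interior* if all points within distance $5\ell$ are good. Call it *transitional* if there are both good and bad points within that distance. In both cases $\varepsilon(x)=O(\kappa(x)/K)$. At transitional points $\varepsilon(x)\ge1/(\Lambda K)$, so there
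$$\sqrt{\varepsilon(x)}=O(K^{1/2}\varepsilon(x))=O(K^{-1/2}\kappa(x)).\tag{7.1}$$

**Slopes.** For good $z$, define $c_z\in\mathbb R^3$ by $c_z\cdot\mathsf e_j=\ell^{-1}\log(\rho(z+\ell\mathsf e_j)/\rho(z))$, where $\mathsf e_j$ is the standard basis. Then
$$\log\frac{\rho(x)}{\rho(z)}=c_z\cdot(x-z)+O(\varepsilon(z))\ \text{ on }\Omega_z,\qquad\ell|c_z|=O(\sqrt{\varepsilon(z)}).\tag{7.2}$$
It follows that $\ell|c_z-c_{z'}|=O(\varepsilon(z))$ for good $z,z'$ with $|z-z'|\le5\ell$.

**Spin rotations.** Let $\zeta$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,1/2]$. Consider nearby polarizations $M,M'$, and let $t'$ be the smaller eigenvalue of $M'$. If $t'<2/5$, let $P,P'$ be their upper eigenprojections and put
$$U=\frac{PP'+(1-P)(1-P')}{\sqrt{\operatorname{tr}PP'}},\qquad\mathcal V(M,M')=\exp(\zeta(t')\log U).$$
The matrix $U$ is unitary and $UP'U^*=P$. For $t'\ge2/5$ put $\mathcal V=1$. Then $\mathcal V$ is smooth near the diagonal, and $\mathcal V(M,M)=1$.

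For good $z$, put $V_z(x)=\mathcal V(M(x),M(z))$ on $\Omega_z$. It is $O(\varepsilon(z))$-affine at $z$, and $\rho|\nabla V_z|^2\le CJ(\boldsymbol\rho)$. If $P(x)$ denotes the upper eigenprojection of $M(x)$, then
$$V_z(x)P(z)V_z(x)^*=P(x)\qquad\text{when }t(z)\le1/4.\tag{7.3}$$

Finally, put
$$\Theta(z)=\varepsilon(z)n(z)+\ell^{-2}\int_{\Omega_z}J(\boldsymbol\rho).$$
Then $\int\Theta$ is comparable to the integral on the right side of (2.1).

### 7.2 Lower bound

Let $\Gamma$ be a minimizer for $\boldsymbol\rho$. We apply Lemma 7 with
$$(b_z,V_B,A_B)=\begin{cases}(c_z/6,\ V_z^*,\ A(z))&z\text{ good},\\(0,\ 1,\ A)&z\text{ bad}.\end{cases}$$
For large $K$, (5.5) follows from the bounds on $c_z$ and from (7.1).

For bad $z$ we have $\hat A_B=A$. For good $z$,
$$\hat A_B(x)=V_z(x)\,DT_B(x)^{\mathsf T}A(z)\,V_z(x)^*=A(x)+O\big(\sqrt{\varepsilon(x)}\langle A(x)\rangle\big).$$
This gives the first part of (5.6). By (7.1), it also gives the second part at transitional points.

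At an interior point $x$, expand $A(z)$ and $M(z)$ around $x$. Using (5.2) and $b_z=b_x+O(\varepsilon(x)/\ell)$, we get
$$\hat A_B(x)=A(x)+L_x(z-x)+O\big(\varepsilon(x)\langle A(x)\rangle\big),$$
where $L_x$ is linear and independent of $B$. The linear term integrates to zero against $\chi_B(x)\,dB$. So (5.6) holds for large $K$. Lemma 7 and (3.6) give
$$\int\mathcal E_{A_B}(\Gamma_B)\,dB\le E_A(\boldsymbol\rho)+C\int\Theta.\tag{7.4}$$

Fix a good $z$ and write $\varepsilon=\varepsilon(z)$. Define
$$M_B=(V_z^*MV_z)\circ T_B^{-1},\qquad\beta_B=\big(\lambda_B^{-3}\rho/\rho(z)\big)\circ T_B^{-1}.$$
By (5.2) and (7.2), $\beta_B=1+O(\varepsilon)$: the Möbius map has removed the gradient of the density. For large $K$ we have $|\beta_B-1|\le\kappa(z)/4$. So, by (5.4), $\Gamma_B$ is a piece for $(B,\kappa(z),\rho(z)M_B)$. Moreover
$$\rho(z)\big(J(M_B)+|\nabla\beta_B|^2\big)\le CJ(\boldsymbol\rho)\circ T_B^{-1}+C\rho(z)\ell^{-2}.$$
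Lemma 8(ii) therefore gives
$$e(\rho(z)\bar M,A(z))\le\int\mathcal E_{A_B}(\Gamma_B)\,dm+C\Theta(z).\tag{7.5}$$

We now compare $\bar M$ with $M(z)$. Since $T_B^{-1}y=y+O(\ell\sqrt\varepsilon)$, we have $M_B(y)=M(z)+L(y-z)+O(\varepsilon)$ for a linear map $L$. As $\chi_B^+$ is radial about $z$, it follows that $\bar M=M(z)+O(\varepsilon)$. If $t(z)>1/4$, the Lipschitz bound of Lemma 9 gives
$$|e(\rho(z)\bar M,A(z))-e(\boldsymbol\rho(z),A(z))|\le C\varepsilon n(z).\tag{7.6}$$

Suppose instead that $t(z)\le1/4$. By (7.3), $\bar M=(1-\bar t)P(z)+\bar t(1-P(z))$. Here $\bar t^{1/3}$ is the $L^3$ norm of $u\circ T_B^{-1}$ for the probability measure $\omega^{-1}\chi_B^+\,dy\,dm$. By condition 2,
$$u\circ T_B^{-1}=u(z)+X+O(\varepsilon),$$
with $X$ symmetric and $|X|\le d:=2\sqrt{\varepsilon(u(z)+\varepsilon)}$. Since $d^2/(u(z)+d)\le4\varepsilon$, (6.3) gives $\bar t^{1/3}=u(z)+O(\varepsilon)$. Now (6.1) gives (7.6) in this case too.

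For bad $z$, $\Gamma_B$ is the vacuum. Combining (7.4)–(7.6), we obtain
$$\int e(\boldsymbol\rho,A)\le E_A(\boldsymbol\rho)+C\int\Theta.$$

### 7.3 Upper bound

**The pieces.** Put $\alpha=K^{3/4}\varepsilon$. For good $z$, define a polarization $M_z^0$ as follows. If $t(z)>1/4$, let $M_z^0=M(z)$. Otherwise let
$$M_z^0=(1-t_z)P(z)+t_z(1-P(z)),\qquad t_z=(u(z)-\alpha(z))_+^3.$$
By (6.1), $e(\rho(z)M_z^0,A(z))\le e(\boldsymbol\rho(z),A(z))+C\varepsilon(z)n(z)$. Put
$$\boldsymbol\rho_z=\rho\,V_zM_z^0V_z^*\ \text{ for good }z,\qquad\boldsymbol\rho_z=\boldsymbol\rho\ \text{ for bad }z.$$
Then $\operatorname{tr}\boldsymbol\rho_z=\rho$ and $J(\boldsymbol\rho_z)\le CJ(\boldsymbol\rho)$ on $\Omega_z$.

For good $z$, apply Lemma 8(i) with
$$\rho_0=\rho(z),\quad M_0=M_z^0,\quad A_0=A(z),\quad\kappa=\kappa(z),\quad b=-c_z/6,\quad V_B=V_z\circ T_B,\quad A_B=A.$$
By (5.2), $\hat A_B(x)=A(z)+L(x-z)+O(\varepsilon(z)\langle A(z)\rangle)$, with $L$ linear and $\ell|L|=O(\sqrt{\varepsilon(z)}\langle A(z)\rangle)$. So the hypotheses hold for large $K$.

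By (5.4), the resulting states $\Gamma_B$ are pieces for $(B,\kappa(z),\boldsymbol\rho_z)$, with
$$\beta_B=\frac{\rho(z)}\rho\,\lambda_B^{-3}\circ T_B^{-1}=1+O(\varepsilon(z)),\qquad\rho|\nabla\beta_B|^2\le CJ(\boldsymbol\rho)+C\rho\ell^{-2}.$$
For bad $z$, take the vacuum. For every $z$ we then have
$$\int\mathcal E_A(\Gamma_B)\,dm\le\Phi(z):=e(\boldsymbol\rho(z),A(z))+C\Theta(z).\tag{7.7}$$

**The average density of the pieces.** Let $\phi(x-z)=\omega^{-1}\int\chi_B^+(x)\,dm(r)$. This is a radial probability density supported in $B(0,2\ell)$. It is a multiple of $(\ell+2-|x|)_+^2*\eta$, so $\int J(\phi)\le C\ell^{-2}$. We claim that, for large $K$,
$$\int\phi(x-z)\boldsymbol\rho_z(x)\,dz\le\Big(1+\frac{\kappa(x)}{4\Lambda}\Big)\boldsymbol\rho(x).\tag{7.8}$$

This is clear unless $x$ is interior or transitional. In those cases write $\varepsilon=\varepsilon(x)$. For good $z\in B(x,2\ell)$, expanding $M(z)$ around $x$ gives
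$$\boldsymbol\rho_z(x)/\rho(x)=M(x)+L_x(z-x)+O(K^{3/4}\varepsilon),\qquad\ell|L_x|=O(\sqrt\varepsilon).$$
If $x$ is interior, the linear term integrates to zero. If $x$ is transitional, it is $O(K^{1/2}\varepsilon)$ by (7.1). So the left side of (7.8) equals $\rho(x)\big(M(x)+O(K^{-1/4}\kappa(x))\big)$. This proves (7.8) when $t(x)\ge1/8$.

Now let $t(x)<1/8$. Then $t(z)\le1/4$ on $B(x,2\ell)$. By (7.3), every $\boldsymbol\rho_z(x)$ commutes with $P(x)$. The previous estimate handles the upper eigenvalue. For the lower one, set $t_z=t(x)$ for bad $z$. It suffices to show
$$\int\phi(x-z)\,t_z\,dz\le t(x).$$
Put $a=K^{3/4}\varepsilon/\Lambda$, so that $a\le\alpha(z)$. Condition 2 at $x$ gives $u(z)\le u(x)+X+\varepsilon$, where $X$ is linear in $z-x$ and $|X|\le d:=2\sqrt{\varepsilon(u(x)+\varepsilon)}$. There are three cases, each for large $K$.

- If $x$ is transitional, then $d+\varepsilon=O(K^{1/2}\varepsilon)\le a$. So every $t_z\le t(x)$.
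- If $x$ is interior and $u(x)\le a/2$, then $d+\varepsilon\le a/2$. So every $t_z=0$.
- If $x$ is interior and $u(x)>a/2$, then $t_z^{1/3}\le|u(x)-a/4+X|$. By (6.3), its $L^3$ norm for the measure $\phi(x-z)\,dz$ is at most $u(x)-a/4+32\varepsilon\le u(x)$.

This proves (7.8).

**Restoring the exact density.** Define
$$\bar\kappa=\tfrac12\phi*\kappa,\qquad\boldsymbol\Delta=\boldsymbol\rho-\int\phi(\cdot-z)\big(1-\tfrac{\kappa(z)}2\big)\boldsymbol\rho_z\,dz,\qquad\boldsymbol\rho'=\boldsymbol\Delta/\bar\kappa.$$
By (7.8) and slowness,
$$\boldsymbol\Delta\ge\Big[1-\Big(1-\frac\kappa{2\Lambda}\Big)\Big(1+\frac\kappa{4\Lambda}\Big)\Big]\boldsymbol\rho\ge\frac{\kappa}{4\Lambda}\boldsymbol\rho.$$
Thus $\boldsymbol\rho'\ge0$ and $\operatorname{tr}\boldsymbol\rho'=\rho$. Also $\boldsymbol\rho'=\boldsymbol\rho$ outside a bounded set. By construction, (4.5) holds with $\boldsymbol\rho_B=\boldsymbol\rho_z$ and $\boldsymbol\rho_B'=\boldsymbol\rho'$.

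By subadditivity and (3.1), the integral in the definition of $\boldsymbol\Delta$ has $J\le CJ(\boldsymbol\rho)+C\rho\ell^{-2}$. Similarly $J(\bar\kappa)\le C\ell^{-2}$. Using (3.1), (3.2) and $\kappa\ge1/\ell$, we get
$$\bar\kappa J(\boldsymbol\rho')\le2J(\boldsymbol\Delta)+2\rho J(\bar\kappa)\le C\ell J(\boldsymbol\rho)+C\rho/\ell.$$
Since $\int\chi_B^+\kappa(z)\,dB=2\omega\bar\kappa$, every error term in Lemma 6 is at most $C\int\Theta$. With (7.7), that lemma gives
$$E_A(\boldsymbol\rho)\le\int e(\boldsymbol\rho,A)+C\int\Theta.$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎
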